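\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Db}{\mathsf{D^b}}
\DeclareMathOperator{\Dqc}{\mathsf{D_{qc}}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Sg}{\mathsf{Sg}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\Stab}{\mathsf{Stab}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\wY}{\widetilde{Y}}
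\newcommand{\wH}{\widetilde{H}}
\newcommand{\wPhi}{\widetilde{\Phi}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Derived categories of Du Val K3 surfaces]{Derived categories of K3 surfaces with Du Val singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every equivalence between the bounded derived categories of two projective surfaces with Du Val singularities lifts canonically to their minimal resolutions. From this we obtain the derived Torelli theorem for K3 surfaces with Du Val singularities. Their Fourier-Mukai partners are classified and shown to be finite in number, and the Hodge isometries induced by equivalences are determined. A component of their space of stability conditions is a Galois covering of a period domain, and we identify the covering group. A lifting theorem is also proved for small resolutions of threefolds.
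\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the bounded derived category $\Db(X)$ of coherent sheaves on a projective K3 surface $X$ with Du Val singularities. We decide when two such categories are equivalent.

For Calabi-Yau varieties of dimension one, Burban and Kreu{\ss}ler \cite{BK} showed that the description of auto-equivalences and stability conditions survives when an elliptic curve acquires a node or a cusp. In dimension two, the smooth theory rests on the derived Torelli theorem of Mukai and Orlov \cite{Muk,Or97}, its refinement by Huybrechts, Macr\`{\i} and Stellari \cite{HMS}, and Bridgeland's covering theorem \cite{Br08}. Du Val singularities are the ones which have to be admitted to make the period map for polarised K3 surfaces surjective. The table records some of the things that change in their presence.
\begin{center}
\begin{tabular}[t]{p{7.6cm}|c|c}
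&smooth&Du Val\\ \hline
Serre duality holds for all pairs of objects&yes&no\\ \hline
the Euler form is defined on $\Db(X)$&yes&no\\ \hline
the even cohomology of $X$, with its pairing and Hodge structure, determines $\Db(X)$&yes&no\\ \hline
an elliptic fibration with section on the minimal resolution excludes non-trivial Fourier-Mukai partners&yes&no\\ \hline
\end{tabular}
\end{center}
\medskip
The last two lines are explained in Examples \ref{ex:three} and \ref{ex:E8}. The facts we need about smooth K3 surfaces are collected in Section \ref{sec:smooth}.

Our main tool is developed in Section \ref{sec:rec}. Let $X$ be any projective surface with Du Val singularities, $\wX$ its minimal resolution and $\Sg(X)$ its singularity category. It is well known that $\Db(X)$ is a quotient of $\Db(\wX)$. We prove that this quotient can be undone without making any choices (Theorem \ref{thm:rec}):
$$\Db(\wX)\simeq \Db(X)\times_{\Sg(X)}\Perf\bigl(\tau^{\le0}\Sg(X)\bigr).$$
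The last factor is a relative singularity category in the sense of Burban and Kalck \cite{BuKa}. For complete local rings, Kalck and Yang \cite{KY} showed that the relative singularity category of the Auslander resolution of an ADE singularity is determined by the ordinary singularity category. Its description by truncation is due to Booth \cite{Boo}, and truncated dg categories are studied in general by Hanihara \cite{Han}. What we add is the gluing, which recovers the whole derived category of a projective resolution and is functorial for equivalences of $\Db(X)$ that need not respect points or supports.

The key result of Section \ref{sec:lift} is Theorem \ref{thm:lift}: \emph{equivalences $\Db(X)\to\Db(Y)$ between Du Val surfaces correspond bijectively to those equivalences $\Db(\wX)\to\Db(\wY)$ which match the sheaves $\cO_C(-1)$ on the exceptional curves.} In particular, derived equivalent Du Val surfaces have derived equivalent minimal resolutions. Theorem \ref{thm:three} gives the corresponding statement for small resolutions of threefolds. Earlier general results on singular Fourier-Mukai partners include the invariance of the Gorenstein property \cite{Bal}, of the dimension \cite{Lank} and, for normal surfaces, of the mixed Hodge numbers \cite{Kon}.

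Section \ref{sec:K3} contains the main result, Theorem \ref{thm:torelli}. Write $R_X$ for the root lattice spanned by the exceptional curves. \emph{A projective scheme $Y$ is derived equivalent to a Du Val K3 surface $X$ if and only if $Y$ is a Du Val K3 surface and there is a Hodge isometry $\wH(\wX,\mathbb{Z})\to\wH(\wY,\mathbb{Z})$ of Mukai lattices which maps $R_X$ onto $R_Y$.} We also determine which isometries come from equivalences, and show that $X$ has only finitely many partners (Corollary \ref{cor:finite}). Fourier-Mukai transforms on the resolutions of two-dimensional moduli spaces with Du Val singularities were constructed by Yoshioka \cite{Yos}.

As a last application, we extend Bridgeland's covering theorem to Du Val K3 surfaces (Theorem \ref{thm:stab}). Stability conditions on normal surfaces were constructed by Langer \cite{Lan}. Chou \cite{Ch1} and Robotis and Vilches \cite{RV} obtain them on Du Val surfaces as limits from the resolution. Chou \cite{Ch2} also compares the stability manifolds of a singular variety and of a resolution in much greater generality, and \cite{BPPW} provides a general theory of massless objects. Our Proposition \ref{prop:descent} is a version of these constructions, and we claim no novelty for it. The lifting theorem is what allows us to identify the covering group inside $\Aut(\Db(X))$. For a reducible surface arising from a degeneration of K3 surfaces, see Arai \cite{Arai}.

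\textbf{Notation.} We work over $\mathbb{C}$. A \emph{Du Val surface} is a normal projective surface with at most Du Val singularities. It is a \emph{Du Val K3 surface} if its minimal resolution is a K3 surface. The sky-scraper sheaf at $x$ is $\kk(x)$, and $\pi_*,\pi^*$ denote derived functors.

Triangulated categories carry their standard dg enhancements. Functors are quasi-functors, and quotients, fibre products and colimits are taken in the homotopical sense. The enhancement of $\Db(X)$ is unique \cite{LO}, so two projective schemes are derived equivalent in this sense as soon as there is a $\mathbb{C}$-linear exact equivalence. For smooth projective varieties, the two notions give the same isomorphism classes of equivalences \cite{Or97,Toe}. For a dg category $\sB$, we write $\Perf(\sB)$ for its idempotent complete triangulated hull, and $\tau^{\le0}\sB$ for the dg category obtained by truncating all morphism complexes. The full dg subcategory of direct summands of finite sums of copies of an object $M$ is $\add M$.

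\section{Background: smooth K3 surfaces}\label{sec:smooth}

Until subsection \ref{subsec:diff}, $S$ and $S'$ are smooth projective K3 surfaces.

\subsection{The Mukai lattice}
The group $\wH(S,\mathbb{Z})=H^0\oplus H^2\oplus H^4$ carries the pairing
$$\bigl((r,d,s),(r',d',s')\bigr)=d\cdot d'-rs'-r's$$
and a Hodge structure of weight two. Its algebraic part $\Lambda=\mathbb{Z}\oplus\NS(S)\oplus\mathbb{Z}$ is an even lattice with exactly two positive directions. A \emph{root} is a vector $\delta\in\Lambda$ with $\delta^2=-2$. Mukai vectors satisfy $(v(E),v(F))=-\chi(E,F)$.

The vectors in $\Lambda_{\mathbb{C}}$ whose real and imaginary parts span a positive definite plane form a set with two components. Let $\cP^+(S)$ be the one containing $\exp(i\omega)$ for ample $\omega$, and let $\cP_0^+(S)$ be the complement in it of the hyperplanes $\delta^\perp$, where $\delta$ runs through the roots. A Hodge isometry $\wH(S,\mathbb{Z})\to\wH(S',\mathbb{Z})$ is \emph{oriented} if it maps $\cP^+(S)$ to $\cP^+(S')$. Reflections in roots are oriented, whereas the change of sign on $H^2$ is not.

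\subsection{Equivalences}
The smooth Fourier-Mukai partners of $S$ are K3 surfaces. They are fine moduli spaces of stable sheaves on $S$, and there are finitely many of them. The surface $S'$ is one of them if and only if the two Mukai lattices are Hodge isometric; see \cite{Or97,BrMa,Huy}. Every equivalence induces an oriented Hodge isometry \cite{HMS}.

\subsection{Stability conditions}
All stability conditions are numerical and satisfy the support property, so that the central charge is a local homeomorphism \cite{Br07}. The extreme phases $\varphi^\pm(E)$ and the mass $m(E)$ of a non-zero object are continuous functions, and stability of $E$ is an open condition. By the \emph{stable factors} of $E$ we mean the Jordan-H\"older factors of its Harder-Narasimhan (HN) factors. On $S$, central charges are identified with vectors in $\Lambda_{\mathbb{C}}$, and stable objects satisfy $v^2\ge-2$. We use four results about the distinguished component $\Stab^\dagger(S)$.

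\begin{enumerate}
\item[(S1)] The central charge is a Galois covering $\Stab^\dagger(S)\to\cP_0^+(S)$. The auto-equivalences which preserve $\Stab^\dagger(S)$ and act trivially on $\wH(S,\mathbb{Z})$ act freely and form the covering group \cite[Thm.~1.1]{Br08}.
\item[(S2)] For an ample class $\omega$ with $\omega^2>2$, there is $\sigma(\omega)\in\Stab^\dagger(S)$ with central charge $\exp(i\omega)$, for which all $\kk(y)$ are stable of phase one. Its heart is the tilt of $\Coh(S)$ at $\omega$-slope zero. It contains all torsion sheaves, and $H^{-1}$ of each of its objects is torsion free \cite{Br08}.
\item[(S3)] For every $\sigma\in\Stab^\dagger(S)$ and $0\neq v\in\Lambda$ with $v^2\ge-2$, there is a $\sigma$-semi-stable object of class $v$. For generic $\sigma$ this is \cite[Thm.~2.15]{BM}, and it extends to the walls because semi-stability is a closed condition.
\item[(S4)] Every oriented Hodge isometry $\wH(S,\mathbb{Z})\to\wH(S',\mathbb{Z})$ is induced by an equivalence which maps $\Stab^\dagger(S)$ onto $\Stab^\dagger(S')$. Hartmann \cite[Appendix]{Har} proves this for $S=S'$. He also shows that the equivalences given by fine moduli spaces respect the distinguished components, which gives the general case.
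\end{enumerate}

\subsection{What fails at a singular point}\label{subsec:diff}
If $x$ is a singular point of $X$, then $\Ext^n(\kk(x),\kk(x))\ne0$ for all $n\ge0$. So there is no Euler form, and the Serre duality arguments behind the results above do not apply. The classes of the exceptional curves are not visible in the cohomology of $X$ either. One would like to work on $\wX$ instead. However, an equivalence may send $\kk(x)$ to a complex supported on the whole surface, so there is no evident way to blow up its kernel. The next section gets around this.

\section{Recovering a crepant resolution}\label{sec:rec}

In this section, $X$ is a normal projective Gorenstein variety with isolated singularities, and $\pi:\wX\to X$ is a projective crepant resolution with fibres of dimension at most one. Then $\pi$ is an isomorphism over the smooth locus and $\pi_*\cO_{\wX}=\cO_X$. The examples we have in mind are minimal resolutions of Du Val surfaces and small resolutions of terminal Gorenstein threefolds.

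Let $\Sg(X)$ be the idempotent completion of $\Db(X)/\Perf(X)$. For any projective Gorenstein scheme, each object of $\Db(X)$ is isomorphic in $\Sg(X)$ to a maximal Cohen-Macaulay sheaf \cite{Or04}. If the singularities are isolated, completion gives an equivalence
\begin{equation}\label{eq:sg}
\Sg(X)\simeq\prod_{x\in \operatorname{Sing}X}\underline{\mathsf{CM}}(\widehat{\cO}_{X,x})
\end{equation}
with a product of stable categories of maximal Cohen-Macaulay modules \cite{Or11,KMV}.

Inside $\Db(\wX)$ we consider
$$\sQ=\pi^*\Perf(X),\qquad \sN=\ker\pi_*,\qquad \sN_0=\sN\cap\Coh(\wX).$$
As $\pi^*$ is fully faithful, $\sQ$ is a thick subcategory. For every complex $G$, bounded or not, there are exact sequences
\begin{equation}\label{eq:leray}
0\to R^1\pi_*H^{n-1}(G)\to H^n(\pi_*G)\to R^0\pi_*H^n(G)\to0 .
\end{equation}
Hence $\pi_*$ annihilates $G$ if and only if it annihilates all $H^n(G)$. Non-zero sheaves in $\sN_0$ are pure of dimension one and are supported on the exceptional curves.

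A vector bundle $F$ on $\wX$ is called \emph{full} if, locally over $X$, it is generated by global sections, and $R^1\pi_*F^\vee=0$. In this case $\pi_*F$ is a sheaf, and by duality it is maximal Cohen-Macaulay. We call a full bundle \emph{generating} if it has $\cO_{\wX}$ as a direct summand and $\det F$ is $\pi$-ample. Van den Bergh \cite[\S\S3.2--3.5]{VdB} proves the following.
\begin{enumerate}
\item[(V1)] Generating bundles exist. If $F$ is one and $\mathcal{A}=\pi_*\mathcal{E}nd(F)$, then $G\mapsto\pi_*(F^\vee\otimes G)$ is an equivalence $\Db(\wX)\to\Db(\Coh\mathcal{A})$. This functor annihilates no non-zero object of $\Dqc(\wX)$.
\item[(V2)] After base change to $\widehat{\cO}_{X,x}$, every full bundle is a direct summand of a sum of copies of $F$.
\item[(V3)] $\sN_0$ is an Abelian category of finite length. Its simple objects are the sheaves $N_C:=\cO_C(-1)$, where $C\cong\mathbb{P}^1$ runs through the irreducible exceptional curves.
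\end{enumerate}
We fix a generating bundle $F$ and put $M=\pi_*F$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $\pi_*$ induces an equivalence $\Db(\wX)/\sN\to\Db(X)$.
\item $\Hom(\sQ,\sN)=\Hom(\sN,\sQ)=0$. Consequently, the map $\RHom(G,G')\to\RHom(\pi_*G,\pi_*G')$ is an isomorphism if $G$ or $G'$ is in $\sQ$.
\item $\sQ$ and $F$ generate $\Db(\wX)$ as a thick subcategory.
\item An object $G\in\sN$ lies in $\sN_0$ if and only if $\Hom(F,G[n])=0$ for all $n\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The summand $\cO_{\wX}$ of $F$ gives an idempotent $e$ with $e\mathcal{A}e=\cO_X$. Under (V1), $\pi_*$ becomes multiplication by $e$. This exact functor presents $\Coh(X)$ as a Serre quotient of $\Coh\mathcal{A}$, and \cite[Thm.~3.2]{Miy} applies.

(2) Since $\pi$ is crepant, $\pi^*P\cong\pi^!P$ for perfect $P$. Both vanishing statements follow by adjunction. The rest follows from (1).

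(3) It suffices to show that any $G\in\Dqc(\wX)$ which is right orthogonal to $\sQ$ and to all shifts of $F$ is zero. The first condition gives $\pi_*G=0$, so $G$ vanishes outside the exceptional locus. Then $\pi_*(F^\vee\otimes G)$ has finite support and no hypercohomology. It is therefore zero, and $G=0$ by (V1).

(4) Let $0\ne A\in\sN_0$. We have $\Hom(F,A)=0$ because $F$ is generated by sections over $X$ and $R^0\pi_*A=0$. For $n\geq2$ we have $\Ext^n(F,A)=0$, because $A$ has one-dimensional support. By (2) and (3), $\Ext^1(F,A)\ne0$. It follows that $\Hom(F,G[n+1])\cong\Ext^1(F,H^n(G))$ for $G\in\sN$, and this vanishes only if $H^n(G)=0$.
\end{proof}

Let $\Delta$ be the idempotent completion of $\Db(\wX)/\sQ$. The next lemma is an instance of Mayer-Vietoris gluing along two orthogonal subcategories.

\begin{lemma}\label{lem:square}
The following square of dg categories is homotopy cartesian:
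\[\begin{CD}
\Db(\wX)@>>>\Delta\\
@V{\pi_*}VV @VVV\\
\Db(X)@>>>\Sg(X).
\end{CD}\]
\end{lemma}

\begin{proof}
Let $\Theta$ be the functor from $\Db(\wX)$ to the fibre product. By the formula for morphisms in a Verdier quotient \cite[Thm.~I.3.3]{NS}, there is a distinguished triangle
\begin{equation}\label{eq:quot}
\colim_{Q\to G'}\RHom(G,Q)\to\RHom(G,G')\to\RHom_\Delta(G,G')\stackrel{+}{\longrightarrow}.
\end{equation}
The colimit is filtered and runs over the objects $Q\in\sQ$ with a map to $G'$. There is a similar triangle on $X$ for $\pi_*G$ and $\pi_*G'$. By Lemma \ref{lem:basic}\,(2), $\pi_*$ identifies the two index categories and the two diagrams on them. So the left-hand terms agree, which means that $\Theta$ is fully faithful.

The essential image of $\Theta$ is thick, since $\Db(\wX)$ is idempotent complete. An object of the fibre product is a triple $(E,D,\alpha)$, where $E\in\Db(X)$, $D\in\Delta$, and $\alpha$ is an isomorphism between their images in $\Sg(X)$. For perfect $P$ we have $(P,0,0)=\Theta(\pi^*P)$.

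To show that a general triple lies in the image, we may add its shift to it. As $D\oplus D[1]$ belongs to the dense subcategory $\Db(\wX)/\sQ$, we can thus assume that $D$ is the image of some $G\in\Db(\wX)$. Then $\alpha$ is represented by a roof $E\leftarrow E'\to\pi_*G$ in which both maps have perfect cones. This gives morphisms
$$(E,D,\alpha)\longleftarrow(E',D,\alpha')\longrightarrow\Theta(G)$$
with cones of the form $(P,0,0)$. Hence $(E,D,\alpha)$ is in the image.
\end{proof}

For rings, the following statement is contained in \cite{Boo}. We give a geometric proof.

\begin{lemma}\label{lem:conn}
We have $\Hom_\Delta(F,F[n])=0$ for $n>0$. For $n\le0$, the map $\Hom_\Delta(F,F[n])\to\Hom_{\Sg(X)}(M,M[n])$ is bijective.
\end{lemma}

\begin{proof}
Let $K$ be the cone of the counit $\pi^*M\to F$. It may be unbounded below. We have $\pi_*K=0$ by the projection formula, and $H^j(K)=0$ for $j\geq0$ because $F$ is full. So the cohomology sheaves of $K$ lie in $\sN_0$ and sit in degrees $\le-1$.

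In $\Dqc(X)$, the sheaf $M$ is the colimit of the perfect complexes mapping to it. Since $F$ is compact, the first term of (\ref{eq:quot}) for $G=G'=F$ is $\RHom(F,\pi^*M)$. Therefore
$$\RHom_\Delta(F,F)\cong\RHom(F,K).$$
The complexes $\RHom(F,H^j(K))$ are concentrated in degree one. Hence the right-hand side has no cohomology in positive degrees.

By Lemma \ref{lem:square}, the fibre of $\RHom_\Delta(F,F)\to\RHom_{\Sg(X)}(M,M)$ is also the fibre of
$$\RHom(F,F)\longrightarrow\RHom(M,M)=\RHom(\pi^*M,F),$$
which is $\RHom(K,F)$. A torsion sheaf has no non-zero map to $F$, so $\RHom(K,F)$ has cohomology in degrees $\ge2$ only. This gives the second claim.
\end{proof}

We put $\sB_\pi=\add M\subset\Sg(X)$. By (V2) and (\ref{eq:sg}), it does not depend on $F$. Recall that perfect complexes are characterised in $\Db(X)$ by homological finiteness \cite[Prop.~1.11]{Or06}. Any equivalence $\Db(X)\to\Db(Y)$ therefore preserves them and induces an equivalence $\Sg(X)\to\Sg(Y)$.

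\begin{theorem}\label{thm:rec}
There is an equivalence
$$\Db(\wX)\simeq\Db(X)\times_{\Sg(X)}\Perf(\tau^{\le0}\sB_\pi)$$
under which $\pi_*$ is the first projection.

Let $\pi':\wY\to Y$ be a second resolution of the same kind. Suppose that an equivalence $\Phi:\Db(X)\to\Db(Y)$ maps $\sB_\pi$ onto $\sB_{\pi'}$. Then there is an equivalence $\wPhi:\Db(\wX)\to\Db(\wY)$ with $\pi'_*\wPhi\cong\Phi\pi_*$, which maps the set of sheaves $N_C$ onto the corresponding set for $\pi'$.
\end{theorem}

\begin{proof}
Consider $\add F\subset\Delta$. By Lemma \ref{lem:conn}, both functors
$$\add F\longleftarrow\tau^{\le0}\add F\longrightarrow\tau^{\le0}\sB_\pi$$
are quasi-equivalences. Here the second one is essentially surjective because idempotents split in $\Delta$. By Lemma \ref{lem:basic}\,(3), $\Delta\simeq\Perf(\add F)$. An exact functor on $\Perf(\add F)$ is determined by its restriction to $\add F$. So $\Delta\to\Sg(X)$ is identified with the functor $\Perf(\tau^{\le0}\sB_\pi)\to\Sg(X)$ which extends $\tau^{\le0}\sB_\pi\to\sB_\pi\subset\Sg(X)$. The first statement now follows from Lemma \ref{lem:square}.

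The diagram which defines the fibre product is built from $\Db(X)$ and $\sB_\pi$ alone. Hence $\Phi$ induces an equivalence $\wPhi$ of the fibre products, compatible with both projections. Compatibility with the first projection says that $\pi'_*\wPhi\cong\Phi\pi_*$, so $\wPhi(\sN)=\sN'$. Compatibility with the second says that the induced equivalence $\Delta\to\Delta'$ maps $\add F$ onto $\add F'$.

For $G\in\sN$, the groups $\Hom(F,G[n])$ can be computed in $\Delta$, by Lemma \ref{lem:basic}\,(2). Part (4) of the same lemma now gives $\wPhi(\sN_0)=\sN_0'$. An equivalence of Abelian categories preserves simple objects, and we conclude with (V3).
\end{proof}

\section{Lifting equivalences of surfaces and threefolds}\label{sec:lift}

We first check that the class of Du Val surfaces is closed under derived equivalence. The invariance of the Gorenstein property and of the dimension is known \cite{Bal,Lank}, but the arguments we need are short.

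\begin{proposition}\label{prop:partner}
Let $X$ be a Du Val surface and $Y$ a projective scheme with $\Db(Y)\simeq\Db(X)$. Then $Y$ is a Du Val surface.
\end{proposition}

\begin{proof}
The category $\Perf(Y)\simeq\Perf(X)$ is indecomposable and has a Serre functor $\mathbb{S}$. So $Y$ is connected. The perfect complex $\mathbb{S}(\cO_Y)$ and the dualising complex of $Y$ represent the same functor on $\Perf(Y)$, hence they are isomorphic. Thus $Y$ is Gorenstein, of pure dimension $d$ say, and $\mathbb{S}=(-)\otimes\omega_Y[d]$.

Let $P$ be a generator of $\Perf(Y)$. The complex $\RHom(P,\mathbb{S}^mP)$ is non-zero, and its cohomology lies within a distance from degree $-md$ which is bounded independently of $m$. Comparison with $X$ gives $d=2$.

By (\ref{eq:sg}), $\Sg(Y)\simeq\Sg(X)$ is a Krull-Schmidt category with finitely many indecomposable objects. The sheaves $\kk(y)$ at the singular closed points of $Y$ are non-zero and pairwise orthogonal in $\Sg(Y)$. So the singularities of $Y$ are isolated, and $Y$ is normal. Now (\ref{eq:sg}) applies to $Y$ and shows that they have finite Cohen-Macaulay type. They are therefore quotient singularities \cite{Aus,Esn}, and Gorenstein quotient singularities of dimension two are Du Val.
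\end{proof}

Let $X$ and $Y$ be Du Val surfaces. We call an equivalence $\Db(\wX)\to\Db(\wY)$ \emph{marked} if it maps the set of sheaves $N_C$ on $\wX$ onto the corresponding set on $\wY$. A marked equivalence maps $\sN$ onto $\sN'$, so it descends to the quotients $\Db(X)$ and $\Db(Y)$.

\begin{theorem}\label{thm:lift}
For Du Val surfaces $X$ and $Y$, descent is a bijection from the set of isomorphism classes of marked equivalences $\Db(\wX)\to\Db(\wY)$ to the set of isomorphism classes of all equivalences $\Db(X)\to\Db(Y)$. In particular,
$$\Aut(\Db(X))\cong\{\Psi\in\Aut(\Db(\wX))\mid\Psi\text{ permutes the sheaves }\cO_C(-1)\}.$$
\end{theorem}

\begin{proof}
Every maximal Cohen-Macaulay module over a complete Du Val singularity is the module of sections of a full bundle on the minimal resolution \cite[Lemma 1.1]{AV}. By (V2) and (\ref{eq:sg}) we obtain $\sB_\pi=\Sg(X)$, and likewise for $Y$. So Theorem \ref{thm:rec} applies to every equivalence, which proves surjectivity.

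Descent is compatible with composition. For injectivity, it is thus enough to show that a marked auto-equivalence $\Psi$ with $\pi_*\Psi\cong\pi_*$ is the identity. Let $y\in\wX$, $x=\pi(y)$ and $G=\Psi(\kk(y))$, so that $\pi_*G\cong\kk(x)$. The sheaves in $\sN_0$ are pure and $\Psi(\sN_0)=\sN_0$. Hence $G$ inherits from $\kk(y)$ the properties
\begin{equation}\label{eq:point}
\Hom(G,\sN_0[n])=0\ \text{ for }n\le0,\qquad\Hom(\sN_0[n],G)=0\ \text{ for }n\ge1.
\end{equation}
Since $\kk(x)$ has length one, (\ref{eq:leray}) shows that there is $n_0\in\{-1,0\}$ with $H^n(G)\in\sN_0$ for all $n\ne n_0$. If the highest cohomology sheaf of $G$ were in degree $n>n_0$, the map $G\to H^n(G)[-n]$ would contradict (\ref{eq:point}). If the lowest were in degree $n<n_0$, so would the map $H^n(G)[-n]\to G$. Thus $G$ is a shift of a sheaf, supported on finitely many fibres of $\pi$.

Its first Chern class is a combination of exceptional curves, and for each such curve
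$$c_1(G)\cdot C=-\chi(G,N_C)=-\chi(\kk(y),\Psi^{-1}N_C)=0.$$
The intersection form on the exceptional curves is negative definite, so $G$ has finite support. From $\pi_*G\cong\kk(x)$ we get $G\cong\kk(y')$ with $\pi(y')=x$.

By \cite[Cor.~5.23]{Huy}, $\Psi\cong f_*(\mathcal{L}\otimes-)$ for an automorphism $f$ and a line bundle $\mathcal{L}$. We have just seen that $\pi f=\pi$, so $f$ is the identity. Finally, $\cO_{\wX}$ corepresents the functor $H^0(X,\pi_*(-))$ and is therefore fixed by $\Psi$. Hence $\mathcal{L}$ is trivial.
\end{proof}

From now on, $\wPhi$ denotes the marked lift of $\Phi$. Since $\chi(N_C,N_{C'})=-C\cdot C'$, the theorem also shows that derived equivalent Du Val surfaces have the same singularities.

\begin{example}
Suppose that $X$ has a single singular point, which is a node. Then $\Sg(X)$ has one indecomposable object, with graded endomorphism ring $\mathbb{C}[t,t^{-1}]$, $\deg t=-1$. Truncation replaces this ring by $\mathbb{C}[t]$, whose residue field corresponds, up to shift, to the spherical object $N_C$. The marked lift of the shift functor is not the shift. It is $T_{N_C}[1]$, where $T_{N_C}$ is the spherical twist.
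\end{example}

In dimension three, $\sB_\pi$ is a proper subcategory of $\Sg(X)$, and an equivalence selects a resolution of the target.

\begin{theorem}\label{thm:three}
Let $\Phi:\Db(X)\to\Db(Y)$ be an equivalence between projective threefolds with terminal Gorenstein singularities. For every projective small resolution $\pi:\wX\to X$, there are a projective small resolution $\pi':\wY\to Y$ and an equivalence $\wPhi:\Db(\wX)\to\Db(\wY)$ with $\pi'_*\wPhi\cong\Phi\pi_*$.
\end{theorem}

\begin{proof}
An object $T$ of a triangulated category is \emph{cluster tilting} if $\add T$ is the kernel of both $\Hom(T,-[1])$ and $\Hom(-,T[1])$. We use Wemyss' Auslander-McKay correspondence \cite{Wem} in the following form. Over a complete isolated compound Du Val singularity, a maximal Cohen-Macaulay module with a non-zero free summand is cluster tilting in the stable category if and only if it is the module of sections of a generating bundle on a projective small resolution. (In \cite{Wem} the dual bundles are used. This makes no difference, as duality preserves cluster tilting modules.)

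By (\ref{eq:sg}), $M$ is cluster tilting in $\Sg(X)$. Choose a maximal Cohen-Macaulay sheaf $M'$ on $Y$ which has $\cO_Y$ as a summand and is isomorphic to $\Phi(M)$ in $\Sg(Y)$. It is cluster tilting as well. So, for each singular point $y$, there are a projective small resolution $Z_y$ of $\operatorname{Spec}\widehat{\cO}_{Y,y}$ and a generating bundle $F_y$ with $H^0(Z_y,F_y)\cong\widehat{M}'_y$.

Let $\mathcal{R}$ be the direct sum of the reflexive hulls of $(\det M')^{\otimes n}$, $n\geq0$. As $Z_y$ is small,
$$\mathcal{R}\otimes\widehat{\cO}_{Y,y}\cong\bigoplus_{n\ge0}H^0\bigl(Z_y,(\det F_y)^{\otimes n}\bigr).$$
This algebra is finitely generated and its $\operatorname{Proj}$ is $Z_y$. By faithful flatness, $\mathcal{R}$ is finitely generated, and $\wY=\operatorname{Proj}_Y\mathcal{R}$ is a projective small resolution of $Y$. Let $F'$ be the ordinary pull-back of $M'$ modulo torsion. It restricts to $F_y$ on $Z_y$, so it is a generating bundle with $\pi'_*F'=M'$. Hence $\Phi(\sB_\pi)=\sB_{\pi'}$, and Theorem \ref{thm:rec} applies.
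\end{proof}

\section{Description of equivalences and stability conditions for a Du Val K3 surface}\label{sec:K3}

Let $X$ be a Du Val K3 surface. If $X$ is smooth, the results of this section reduce to those of Section \ref{sec:smooth}, so we assume in the proofs that it is singular.

Let $\Lambda$ be the algebraic Mukai lattice of $\wX$, and fix a Euclidean norm $\|\cdot\|$ on $\Lambda_{\mathbb{R}}$. The vectors $e_C=v(N_C)=(0,C,0)$ form a system of simple roots of a negative definite root lattice $R=R_X\subset\Lambda$. Define $\rho\in R_{\mathbb{Q}}$ by
$$(\rho,e_C)=-1\quad\text{for all exceptional curves }C.$$
Let $H$ be the pull-back of an ample Cartier divisor on $X$ with $H^2\ge4$. If $(0,d,0)$ is a root with $d\cdot H=0$, then $d$ or $-d$ is effective and supported on exceptional curves, so the root lies in $R$. In particular, every root in $R_{\mathbb{Q}}$ lies in $R$. The period domain of $X$ is
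$$\cP_0^+(X)=\{\Omega\in\cP^+(\wX)\cap R^\perp_{\mathbb{C}}\mid(\Omega,\delta)\ne0\text{ for all roots }\delta\notin R\}.$$
It is the complement of a locally finite union of complex hyperplanes in a connected open subset of $R^\perp_{\mathbb{C}}$, hence connected. For $v=(r,d,s)$ and any real divisor class $\omega$, we have
\begin{equation}\label{eq:re}
2r\operatorname{Re}(\exp(i\omega),v)=v^2+r^2\omega^2-d^2,\qquad\operatorname{Im}(\exp(i\omega),v)=\omega\cdot d.
\end{equation}
By the Hodge index theorem, a root orthogonal to $\exp(iH)$ therefore has $r=0$. Then $s=0$, and the root lies in $R$. Thus $\Omega_H:=i\exp(iH)$ belongs to $\cP_0^+(X)$.

The set $\cP_0^+(X)$ lies in the boundary of $\cP_0^+(\wX)$, and we approach it from the direction $\rho$. Put $W=\{v\in\Lambda\setminus R\mid v^2\ge-2\}$.

\begin{lemma}\label{lem:bound}
Every $\Omega_0\in\cP_0^+(X)$ is the centre of an open ball $U\subset\cP_0^+(X)$ for which there are $c,\eps_0>0$ with the following property. If $\Omega\in U$ and $0\le\eps\le\eps_0$, then $\Omega+\eps\rho\in\cP^+(\wX)$ and
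$$|(\Omega+\eps\rho,v)|\ge c\|v\|>\eps_0\quad\text{for all }v\in W.$$
\end{lemma}

\begin{proof}
We argue as in \cite[Lemma 8.1]{Br08}. The Mukai pairing is negative definite on the kernel of $(\Omega_0,-)$ in $\Lambda_{\mathbb{R}}$. So $a|(\Omega_0,v)|^2-v^2$ is positive definite for large $a$, and $\|v\|^2\le b(|(\Omega_0,v)|^2+1)$ on $W$ for some $b$. Hence only finitely many $v\in W$ satisfy $|(\Omega_0,v)|\le1$. None of them is orthogonal to $\Omega_0$, for it would be a root outside $R$. Thus $|(\Omega_0,v)|\ge2c\|v\|$ on $W$ for some $c>0$. Now take $U$ and $\eps_0$ small.
\end{proof}

No root of $R$ is orthogonal to $\rho$. So the convex set $U+(0,\eps_0)\rho$ is contained in $\cP_0^+(\wX)$, and the covering (S1) is trivial over it. We call its lifts to $\Stab^\dagger(\wX)$ \emph{sheets}. A \emph{ray} over $\Omega\in\cP_0^+(X)$ is the germ, as $\eps\to0$, of a continuous family $(\sigma_\eps)_{\eps>0}$ in $\Stab^\dagger(\wX)$ with central charges $\Omega+\eps\rho$. The rays in one sheet form a copy of $U$. With these as open subsets, the set of all rays is a covering space of $\cP_0^+(X)$. A point of a sheet is \emph{adapted} if all $N_C$ are stable of phase one, and a ray is adapted if its points are.

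\begin{lemma}\label{lem:adapted}
\begin{enumerate}
\item If one point of a sheet is adapted, then all are.
\item At an adapted point, a stable object is either a shift of some $N_C$ or has its class in $W$.
\item There is an adapted ray over every point of $\cP_0^+(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stability is open and the charge of $N_C$ is $-\eps$, so the adapted points form an open subset. At a point of its closure, $N_C$ is semi-stable of phase one and mass $\eps<\eps_0$. By Lemma \ref{lem:bound}, the classes of its stable factors are not in $W$. They are roots of $R$ which pair negatively with $\rho$, that is, positive roots. As $e_C$ is simple, there is only one factor.

(2) Let $E$ be stable with $v(E)\in R$. After a shift it has phase one, so $v(E)$ is a positive root. From $v(E)^2<0$ we get $\chi(E,N_C)>0$ for some $C$. By Serre duality, there is a non-zero map between $E$ and $N_C$ in one of the two directions. It is an isomorphism, since both are stable of the same phase.

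(3) By (1), the adapted rays form a covering of the connected space $\cP_0^+(X)$. So it suffices to find one adapted point. For small $\eps>0$, the class $\omega=H-\eps\rho$ is ample, $\omega^2>3$ and $\omega\cdot C=\eps$. The sheaf $N_C$ lies in the heart of $\sigma(\omega)$ and has charge $i\eps$.

Suppose it is not stable. Then it has a proper stable subobject $A$ whose charge $z$ satisfies $\operatorname{Re}z\le0$ and $0\le\operatorname{Im}z\le\eps$. The object $A$ is a sheaf, say of class $(r,d,s)$. If $r>0$, then (\ref{eq:re}) gives $d^2\ge\omega^2-2$. By the Hodge index theorem, $\eps^2\ge(\omega\cdot d)^2\ge\omega^2(\omega^2-2)>3$, which is false. If $r=0$, the kernel of the map of sheaves $A\to N_C$ is both torsion and torsion free. So $A=\cO_C(-k)$ with $k\ge2$, and $\operatorname{Re}z=k-1>0$. This is again a contradiction.

Thus $N_C$ is stable of phase $1/2$. Now increase all phases by $1/2$. The central charge becomes
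$$i\exp(i\omega)=i\,(1,iH,-\omega^2/2)+\eps\rho .$$
The first summand lies in $R^\perp_{\mathbb{C}}$ and tends to $\Omega_H$. For small $\eps$ we have therefore found an adapted point of a sheet around $\Omega_H$.
\end{proof}

Let $Y$ be a second Du Val K3 surface. We call a Hodge isometry $\wH(\wX,\mathbb{Z})\to\wH(\wY,\mathbb{Z})$ \emph{marked} if it is oriented and maps the set of vectors $e_C$ onto the corresponding set for $Y$.

\begin{lemma}\label{lem:realise}
Let $g$ be a marked Hodge isometry, and let $\boldsymbol{r},\boldsymbol{r}'$ be adapted rays over $\Omega\in\cP_0^+(X)$ and $g\Omega\in\cP_0^+(Y)$. There is a marked equivalence which induces $g$ and maps $\boldsymbol{r}$ to $\boldsymbol{r}'$.
\end{lemma}

\begin{proof}
By (S4), $g$ is induced by an equivalence $\Psi$ which respects the distinguished components. Since $g$ maps $\rho$ to its counterpart for $Y$, the image of $\boldsymbol{r}$ is a ray over $g\Omega$. After composing $\Psi$ with an element of the covering group in (S1), this ray is $\boldsymbol{r}'$. Along $\boldsymbol{r}'$, the object $\Psi(N_C)$ is then stable of phase one and has class $g(e_C)=e_{C'}$. By Lemma \ref{lem:adapted}\,(2), it is $N_{C'}$.
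\end{proof}

\begin{theorem}\label{thm:torelli}
Let $X$ be a Du Val K3 surface and $Y$ a projective scheme. The following are equivalent:
\begin{enumerate}
\item $\Db(X)\simeq\Db(Y)$;
\item $Y$ is a Du Val K3 surface, and there is a Hodge isometry $\wH(\wX,\mathbb{Z})\to\wH(\wY,\mathbb{Z})$ which maps $R_X$ onto $R_Y$.
\end{enumerate}
Moreover, a Hodge isometry is induced by the lift $\wPhi$ of an equivalence $\Phi:\Db(X)\to\Db(Y)$ if and only if it is marked.
\end{theorem}

\begin{proof}
Let $\Phi$ be an equivalence. By Proposition \ref{prop:partner} and Theorem \ref{thm:lift}, $Y$ is a Du Val surface and $\Phi$ has a marked lift. So $\wY$ is a K3 surface. The Hodge isometry induced by $\wPhi$ is oriented and matches the vectors $e_C$, hence it is marked. This implies (2).

Conversely, by Lemmas \ref{lem:adapted}\,(3) and \ref{lem:realise}, every marked isometry is induced by a marked equivalence, and this descends to $\Db(X)\to\Db(Y)$.

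It remains to turn an isometry $g$ as in (2) into a marked one. The change of sign on $H^2$ preserves $R_Y$, so we may assume that $g$ is oriented. The vectors $g(e_C)$ form a system of simple roots of $R_Y$. The Weyl group of $R_Y$ acts transitively on such systems, and it acts by oriented Hodge isometries.
\end{proof}

\begin{corollary}\label{cor:finite}
Up to isomorphism, only finitely many projective schemes are derived equivalent to a given Du Val K3 surface.
\end{corollary}

\begin{proof}
There are finitely many possibilities for $\wY$. The surface $Y$ is obtained by contracting the curves orthogonal to a nef and big class $h$ on $\wY$. By \cite{Ste}, there is a rational polyhedral cone $\Pi$ of nef classes whose translates under $\Aut(\wY)$ contain all integral nef classes. So we may take $h\in\Pi$. Every curve is non-negative on $\Pi$. Hence the set of curves orthogonal to $h$ depends only on the smallest face of $\Pi$ which contains $h$.
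\end{proof}

We turn to stability conditions on $X$. Let $\Lambda_X$ be the quotient of $\Lambda/R$ by its torsion, with the quotient norm, and write $\bar v$ for the image of $v\in\Lambda$. By Lemma \ref{lem:basic}\,(1), the rule $\pi_*E\mapsto\bar v(E)$ defines a homomorphism from the Grothendieck group of $\Db(X)$ onto $\Lambda_X$. Let $\Stab(X)$ be the space of stability conditions on $\Db(X)$ which have the support property with respect to $\Lambda_X$. Their central charges lie in $\Hom(\Lambda_X,\mathbb{C})=R^\perp_{\mathbb{C}}$. By Theorem \ref{thm:lift}, $\Aut(\Db(X))$ acts on $\Lambda_X$, hence on $\Stab(X)$.

\begin{lemma}\label{lem:lip}
For every adapted sheet there is a constant $L$ such that the following holds for all non-zero $E\in\Db(\wX)$.
\begin{enumerate}
\item If $\sigma,\sigma'$ are points of the sheet with central charges $Z,Z'$, then $|\varphi^\pm_\sigma(E)-\varphi^\pm_{\sigma'}(E)|\le L\|Z-Z'\|$.
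\item Along a ray of the sheet, only finitely many $v\in W$ occur as classes of stable factors of $E$ for $0<\eps\le\eps_0/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the segment $Z_t=Z+t(Z'-Z)$, $0\leq t\leq1$. By Lemma \ref{lem:bound}, there is a constant $L$, depending only on the sheet, such that
$$\Bigl|\frac{d}{dt}\log(Z_t,v)\Bigr|\le L\|Z-Z'\|\quad\text{for all }v\in W.$$
The mass of $E$ is bounded on the segment. By Lemmas \ref{lem:bound} and \ref{lem:adapted}\,(2), only finitely many lists $(v_j)$ occur as the classes of its stable factors.

A continuous function on a compact interval, which agrees at each point with one of finitely many real analytic functions, is piecewise equal to these functions. So $\varphi^\pm(E)$ is piecewise either a constant integer or a branch of $\frac1\pi\arg(Z_t,v)$ with $v\in W$. This proves (1).

Likewise, the mass is piecewise of the form $\sum_j|(Z_t,v_j)|$. Along a ray, the terms with $v_j\notin W$ equal $\eps$ and are increasing. Hence $\frac{d}{d\eps}m_\eps(E)\ge-L\|\rho\|\,m_\eps(E)$, and $m_\eps(E)$ remains bounded as $\eps\to0$. Now (2) follows from Lemma \ref{lem:bound}.
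\end{proof}

Let $\boldsymbol{r}=(\sigma_\eps)$ be an adapted ray over $\Omega$, with slicings $\sP_\eps$. By Lemma \ref{lem:lip}\,(1), the limits $\varphi_0^\pm(E)=\lim_{\eps\to0}\varphi^\pm_\eps(E)$ exist. Let $\sP_0(\varphi)$ consist of zero and the objects with $\varphi_0^+=\varphi_0^-=\varphi$. Let $\overline{\sP}(\varphi)\subset\Db(X)$ be its essential image under $\pi_*$.

\begin{proposition}\label{prop:descent}
The pair $\bar{\boldsymbol{r}}=(\Omega,\overline{\sP})$ is a point of $\Stab(X)$ and depends continuously on $\boldsymbol{r}$. For small $\eps$,
\begin{equation}\label{eq:recover}
E\in\sP_\eps(>0)\iff
\begin{cases}
\pi_*E\in\overline{\sP}(>0)\ \text{ and}\\
\Hom(E,N_C[-n])=0\text{ for all $C$ and }n\ge1.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We first show that $\sP_0$ is a slicing. Only the existence of HN filtrations needs proof. Fix $E\neq0$. By Lemma \ref{lem:lip}, the phases of its stable factors are values of finitely many continuous functions $\psi_j$ on $[0,\eps_0/2]$. Each $\psi_j$ is a constant integer or a branch of $\frac1\pi\arg(\Omega+\eps\rho,v)$ with $v\in W$.

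If $t$ differs from all $\psi_j(0)$, then for small $\eps$ no factor of $E$ has phase $t$. The truncation triangle $E_{>t}\to E\to E_{<t}$ is then locally constant in $\eps$, because the inequalities $\varphi_\eps^-(E_{>t})>t>\varphi_\eps^+(E_{<t})$ which characterise it are open. So it is constant for small $\eps$. Truncating between consecutive values $\psi_j(0)$ gives the HN filtration for $\sP_0$.

The imaginary part of $\Omega+\eps\rho$ is constant, so each $\psi_j$ is either a constant integer or nowhere an integer. Therefore the sign of $\varphi^-_\eps(E)$ is constant on $[0,\eps_0/2]$, and
\begin{equation}\label{eq:same}
\sP_\eps(>0)=\sP_0(>0).
\end{equation}

Next, let $E\in\sP_0(\varphi)$ and let $\eps$ be small. Denote by $v_1,\dots,v_k$ those classes of its $\sigma_\eps$-stable factors which lie in $W$. They belong to a fixed finite set, so $(\Omega,v_j)\in\mathbb{R}_{>0}\,e^{i\pi\varphi}$ for all $j$. We conclude that
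\begin{equation}\label{eq:supp}
(\Omega,v(E))\in\mathbb{R}_{\ge0}\,e^{i\pi\varphi},\qquad c\|\bar v(E)\|\le|(\Omega,v(E))|,
\end{equation}
and that $(\Omega,v(E))=0$ if and only if $E\in\sN$. It follows that an object of a heart $\sP_0(t,t+1]$ lies in $\sN$ precisely when its charge is zero. So these objects form a Serre subcategory of the heart. Since $\sN_0\subset\sP_0(1)$, the category $\sN$ is also preserved by all truncations of $\sP_0$.

We claim that $\Hom(\pi_*E,\pi_*G)=0$ for $E\in\sP_0(>t)$ and $G\in\sP_0(\le t)$. By Lemma \ref{lem:basic}\,(1), a morphism is given by a roof $E\leftarrow E'\to G$, where $E'$ is the fibre of a map $E\to K$ with $K\in\sN$. Let $\mathcal{H}^0$ denote cohomology in the heart $\sP_0(t,t+1]$, and let $I$ be the image of $\mathcal{H}^0(E)\to\mathcal{H}^0(K)$. The map $E\to K$ factors through the fibre $K'$ of $K_{>t}\to\mathcal{H}^0(K)/I$. By the preceding paragraph, $K'\in\sN\cap\sP_0(>t)$. As $\mathcal{H}^0(E)\to\mathcal{H}^0(K')=I$ is surjective, the fibre $E''$ of $E\to K'$ lies in $\sP_0(>t)$. The map $E''\to E$ becomes invertible on $X$ and factors through $E'$. The composition $E''\to E'\to G$ is zero, and the claim follows.

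Every object of $\Db(X)$ is a direct image, and we obtain its HN filtration by applying $\pi_*$ and deleting the zero factors. So $\overline{\sP}$ is a slicing. By (\ref{eq:supp}), it is compatible with $\Omega$ and has the support property. For a second ray in the same sheet, over $\Omega'$, Lemma \ref{lem:lip}\,(1) gives $\sP_0'(\varphi)\subset\sP_0[\varphi-\eta,\varphi+\eta]$ with $\eta=L\|\Omega-\Omega'\|$. This inclusion descends to $X$, which proves continuity.

In (\ref{eq:recover}), the implication from left to right follows from (\ref{eq:same}). Conversely, suppose $\pi_*E\in\overline{\sP}(>0)$. Then the truncation $E_{\le0}$ with respect to $\sP_0$ lies in $\sN$, so its cohomology sheaves sit in degrees $\ge1$. If it is non-zero, then
$$\Hom(E,N_C[-n])=\Hom(E_{\le0},N_C[-n])\ne0$$
for some $C$ and some $n\geq1$.
\end{proof}

Let $\mathsf{O}^+(X)$ be the group of marked Hodge isometries of $\wH(\wX,\mathbb{Z})$.

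\begin{theorem}\label{thm:stab}
Let $X$ be a Du Val K3 surface. There is a connected component $\Stab^\dagger(X)\subset\Stab(X)$ with the following properties.
\begin{enumerate}
\item It contains a stability condition for which all $\kk(x)$, $x\in X$, are stable of the same phase.
\item The central charge is a Galois covering $\Stab^\dagger(X)\to\cP_0^+(X)$.
\item The group $\Aut^\dagger(\Db(X))$ of auto-equivalences preserving this component surjects onto $\mathsf{O}^+(X)$. The kernel acts freely and is the covering group.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathfrak{A}\to\cP_0^+(X)$ be the covering formed by the adapted rays. The map $\mathfrak{A}\to\Stab(X)$, $\boldsymbol{r}\mapsto\bar{\boldsymbol{r}}$, is continuous and commutes with the local homeomorphisms to $R^\perp_{\mathbb{C}}$. It is injective by (\ref{eq:recover}), because a stability condition is determined by its $t$-structure and its central charge. So it is an open embedding.

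We show that the image is closed. Suppose that $\bar{\boldsymbol{r}}_n$ converges to $\tau\in\Stab(X)$, with central charges $\Omega_n\to\Omega$. The support property of $\tau$ and convergence in Bridgeland's metric \cite[Prop.~8.1]{Br07} give a constant $a$ such that
$$\|\bar v(E)\|\le a\,m_{\bar{\boldsymbol{r}}_n}(\pi_*E)$$
for all $E\in\Db(\wX)$ and all large $n$. Let $v\in W$. By (S3), there is a semi-stable object $E$ of class $v$ at any point $\sigma_\eps$ of $\boldsymbol{r}_n$. If $\eps$ is small enough, Lemma \ref{lem:lip}\,(1) shows that the phases of the HN factors of $\pi_*E$ lie in an interval of length $1/2$. Then its mass is at most $\sqrt2\,|(\Omega_n,v)|$. In the limit we obtain
$$\|\bar v\|\le\sqrt2\,a\,|(\Omega,v)|\quad\text{for all }v\in W.$$
In particular, $\Omega$ is not orthogonal to any root outside $R$. By homogeneity and density, the inequality also holds for all $v\in R^\perp_{\mathbb{R}}$ with $v^2\ge0$. So the kernel of $\Omega$ in $R^\perp_{\mathbb{R}}$ is negative definite, which means that $\Omega$ spans a positive definite plane. Being the limit of the $\Omega_n$, it lies in $\cP_0^+(X)$.

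Take a small ball around $\Omega$ over which $\mathfrak{A}$ is trivial, and onto which a neighbourhood of $\tau$ maps homeomorphically. This neighbourhood meets one of the sections of $\mathfrak{A}$ over the ball. Since $\Stab(X)$ is Hausdorff, the two coincide, and $\tau$ lies in the image.

Thus $\mathfrak{A}$ is a union of components of $\Stab(X)$. We let $\Stab^\dagger(X)$ be the one which contains the ray over $\Omega_H$ from the proof of Lemma \ref{lem:adapted}\,(3). At the adapted points constructed there, all $\kk(y)$ are stable of phase $3/2$. By Lemma \ref{lem:lip}\,(1) they lie in $\sP_0(3/2)$, so all $\kk(x)$ are semi-stable of phase $3/2$ and mass one. As $\Omega_H$ takes values in $\mathbb{Z}[i]$, they are stable. This proves (1).

The construction of $\bar{\boldsymbol{r}}$ commutes with marked equivalences. Apply Lemma \ref{lem:realise} to rays in $\Stab^\dagger(X)$. It shows that $\Aut^\dagger(\Db(X))\to\mathsf{O}^+(X)$ is surjective and, for $g=1$, that the kernel acts transitively on the fibres of the covering. Finally, suppose that an element $\Phi$ of the kernel fixes $\bar{\boldsymbol{r}}$. By (\ref{eq:recover}), $\wPhi$ fixes $\sigma_\eps$, so it is the identity by (S1). This proves (2) and (3).
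\end{proof}

\begin{remark}
As a consequence,
$$\Stab^\dagger(X)/\Aut^\dagger(\Db(X))\cong\cP_0^+(X)/\mathsf{O}^+(X),$$
which is the two-dimensional counterpart of the formula in \cite{BK} for singular Weierstra{\ss} curves. Bridgeland's conjecture for smooth K3 surfaces \cite{Br08} suggests that $\Stab^\dagger(X)$ is simply connected and preserved by all auto-equivalences. We do not prove this.
\end{remark}

\begin{example}\label{ex:three}
Let $S$ be an elliptic K3 surface of Picard number three, with a section $C_0$ and one reducible fibre $C_1+C_2$, where
$$C_0\cdot C_1=1,\qquad C_1\cdot C_2=2,\qquad C_0\cdot C_2=0.$$
These curves form a basis of $\NS(S)$. Their mirrors bound a hyperbolic triangle of finite area, so there are no other $(-2)$-curves. Every automorphism of $S$ preserves the intersection numbers and hence each of the three curves. So the one-nodal surfaces $X_j$ obtained by contracting $C_j$ are pairwise non-isomorphic.

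The reflection in $C_0+C_1$ maps $C_0$ to $-C_1$. Hence $\Db(X_0)\simeq\Db(X_1)$, although $S$ has no Fourier-Mukai partner other than itself. This equivalence is a global instance of the wall-crossing between partial resolutions of Kleinian singularities studied by Iyama and Wemyss \cite{IW}. On the other hand, $C_2$ has even pairing with all of $\Lambda$, and $C_0$ does not. By Theorem \ref{thm:torelli}, $X_2$ is not derived equivalent to $X_0$, even though the two surfaces have the same singularity and the same resolution.
\end{example}

\begin{example}\label{ex:E8}
A K3 surface whose N\'eron-Severi lattice is unimodular of rank $18$ has two elliptic fibrations with section, whose Weierstra{\ss} models have singularities $2E_8$ and $D_{16}$ respectively. In both cases, the even cohomology $R^\perp$ of the model is the orthogonal sum of the transcendental lattice and two algebraic hyperbolic planes. These Hodge lattices are isometric, but the models are not derived equivalent, because their singularities differ. So the pair $(\wH(\wX,\mathbb{Z}),R_X)$ in Theorem \ref{thm:torelli} cannot be replaced by the even cohomology of $X$.
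\end{example}

\begin{thebibliography}{99}

\bibitem{Arai} H.~Arai, \emph{Autoequivalences and stability conditions on a degenerate K3 surface}, arXiv:2510.13526.

\bibitem{AV} M.~Artin, J.-L.~Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. 270 (1985).

\bibitem{Aus} M.~Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. 293 (1986).

\bibitem{Bal} M.~Ballard, \emph{Derived categories of sheaves on singular schemes with an application to reconstruction}, Adv. Math. 227 (2011).

\bibitem{BM} A.~Bayer, E.~Macr\`{\i}, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

\bibitem{Boo} M.~Booth, \emph{Singularity categories via the derived quotient}, Adv. Math. 381 (2021).

\bibitem{Br07} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).

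\bibitem{Br08} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

\bibitem{BrMa} T.~Bridgeland, A.~Maciocia, \emph{Complex surfaces with equivalent derived categories}, Math. Z. 236 (2001).

\bibitem{BPPW} N.~Broomhead, D.~Pauksztello, D.~Ploog, J.~Woolf, \emph{Partial compactification of stability manifolds by massless semistable objects}, arXiv:2208.03173.

\bibitem{BuKa} I.~Burban, M.~Kalck, \emph{The relative singularity category of a non-commutative resolution of singularities}, Adv. Math. 231 (2012).

\bibitem{BK} I.~Burban, B.~Kreu{\ss}ler, \emph{Derived categories of irreducible projective curves of arithmetic genus one}, Compos. Math. 142 (2006).

\bibitem{Ch1} T.-Y.~Chou, \emph{Stability condition on a singular surface and its resolution}, arXiv:2411.19768.

\bibitem{Ch2} T.-Y.~Chou, \emph{Stability manifolds and resolutions of singularities}, arXiv:2611.21297.

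\bibitem{Esn} H.~Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine Angew. Math. 362 (1985).

\bibitem{Han} N.~Hanihara, \emph{Truncation of dg categories and connective resolutions}, arXiv:2610.08218.

\bibitem{Har} H.~Hartmann, \emph{Cusps of the K\"ahler moduli space and stability conditions on K3 surfaces}, Math. Ann. 354 (2012).

\bibitem{Huy} D.~Huybrechts, \emph{Fourier-Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem{HMS} D.~Huybrechts, E.~Macr\`{\i}, P.~Stellari, \emph{Derived equivalences of K3 surfaces and orientation}, Duke Math. J. 149 (2009).

\bibitem{IW} O.~Iyama, M.~Wemyss, \emph{Tits cone intersections and applications}, preprint.

\bibitem{KY} M.~Kalck, D.~Yang, \emph{Relative singularity categories I: Auslander resolutions}, Adv. Math. 301 (2016).

\bibitem{KMV} B.~Keller, D.~Murfet, M.~Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011).

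\bibitem{Kon} A.~Konovalov, \emph{Du Bois cohomology of noncommutative spaces and the Hodge numbers invariance conjecture for singular varieties}, arXiv:2611.01508.

\bibitem{Lan} A.~Langer, \emph{Bridgeland stability conditions on normal surfaces}, Ann. Mat. Pura Appl. 203 (2024).

\bibitem{Lank} P.~Lank, \emph{Krull dimension is a Fourier-Mukai invariant}, arXiv:2611.41136.

\bibitem{LO} V.~Lunts, D.~Orlov, \emph{Uniqueness of enhancement for triangulated categories}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Miy} J.~Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991).

\bibitem{Muk} S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987.

\bibitem{NS} T.~Nikolaus, P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem{Or97} D.~Orlov, \emph{Equivalences of derived categories and K3 surfaces}, J. Math. Sci. 84 (1997).

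\bibitem{Or04} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau-Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004).

\bibitem{Or06} D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau-Ginzburg models}, Sb. Math. 197 (2006).

\bibitem{Or11} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011).

\bibitem{RV} A.-A.~Robotis, N.~Vilches, \emph{Degenerate complex structures on surfaces and stability conditions}, arXiv:2610.40035.

\bibitem{Ste} H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. 189 (1985).

\bibitem{Toe} B.~To\"en, \emph{The homotopy theory of dg-categories and derived Morita theory}, Invent. Math. 167 (2007).

\bibitem{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).

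\bibitem{Wem} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent. Math. 211 (2018).

\bibitem{Yos} K.~Yoshioka, \emph{Perverse coherent sheaves and Fourier-Mukai transforms on surfaces}, arXiv:1003.2522.

\end{thebibliography}

\end{document}
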